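# Finding a sparse vector in a subspace: sharp trade-offs using self-avoiding power iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large must $p$ be for a vector with $\theta p$ nonzero entries, hidden in a random $n$-dimensional subspace of $\mathbb R^p$, to be found efficiently? We show that if $\theta$ is below any fixed constant less than $1/3$, every such vector can be recovered exactly, from any basis, in time $(p/\ell)^{O(\ell)}$, provided $p\ge C(n+\theta^2n^2/\ell)$. Here $\ell\in\{1,\dots,n\}$ is arbitrary. In particular, $p\ge 2Cn+\varepsilon\theta^2n^2$ suffices in polynomial time for every fixed $\varepsilon>0$. Earlier polynomial-time guarantees for general real entries lose a polylogarithmic factor or a factor $1/\theta$, and the earlier subexponential guarantee loses both. The result extends to every fixed $\theta<1$, with the exponent of $n$ increasing at $\theta=1/3,\,7/15,\,19/35,\dots$, and we prove matching bounds against low-degree polynomials. If the nonzero entries have at most $s$ distinct magnitudes, which may be unknown real numbers, we show that $p\ge sn+1$ suffices in polynomial time.

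## 1. Introduction

Fix a nonzero $x_0\in\mathbb R^p$ with at most $\theta p$ nonzero entries. Draw independent standard Gaussian vectors $g_1,\dots,g_{n-1}$, where $2\le n<p$, and put
$$\mathcal S=\operatorname{span}(x_0,g_1,\dots,g_{n-1}).\tag{1.1}$$
From a basis of $\mathcal S$, how quickly can the line through $x_0$ be found? Qu, Sun and Wright [1] proved that alternating minimization followed by a linear program finds it when $p\ge Cn^4\log n$, the fraction $\theta$ is below a small constant, and $x_0$ has Bernoulli entries. We improve this theorem and its successors.

### 1.1 Motivation

Model (1.1) is the homogeneous counterpart of compressed sensing, and it arose from complete dictionary learning [2]. Read row by row, it asks for a hyperplane containing a fraction $1-\theta$ of a point cloud. In both settings the nonzero entries are unknown real numbers, so one wants guarantees that hold for every sparse $x_0$.

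### 1.2 Prior Arts

Linear programming handles $\theta$ up to about $1/\sqrt n$ [2, 3]. Barak, Kelner and Steurer [4] reached linear sparsity with sum-of-squares (SOS) relaxations, and Hopkins et al. [5] gave a fast spectral method. Mao and Wein [6] showed that a variant of that method works when $p\ge(n+\theta^2n^2)\operatorname{polylog}p$, under conditions on the $4$-norm and maximum norm of $x_0$. They also proved a low-degree lower bound that matches up to logarithms.

Guruswami, Hsieh and Raghavendra [7] traded running time for dimension. Their algorithm tolerates noise and recovers $x_0$ approximately. It needs $\theta\le1/\operatorname{polylog}p$, and it scales with $\theta$ rather than $\theta^2$. It also takes a Gaussian basis as input, and the case of an arbitrary basis is left open there.

Discrete vectors are easier. Zadik et al. [8] and Diakonikolas and Kane [9] used lattice reduction to reach $p\ge n+1$, which covers the Bernoulli vectors of [1]. They require the entries to be bounded integer multiples of one number, or bounded integer combinations of known numbers.

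**Table 1.** Recovery guarantees. The symbol $\gg$ hides polylogarithmic factors.

| Method | Planted vector | Recovery condition | Time |
|---|---|---|---|
| Alternating directions [1] | Bernoulli, $\theta\le c$ | $p\ge Cn^4\log n$ | polynomial |
| SOS [4] | arbitrary, $\theta\le c$ | $p\ge C(n+\theta n^2)$ | polynomial |
| Spectral [5, 6] | norm conditions | $p\gg n+\theta^2n^2$ | polynomial |
| Higher SOS [7] | $\theta\ll1$, Gaussian basis | $p\gg\theta n^2/\ell$ | $2^{\tilde O(\ell)}$ |
| **Theorem 4.1** | arbitrary, $\theta\le\bar\theta<1/3$ | $p\ge C(n+\theta^2n^2/\ell)$ | $(p/\ell)^{O(\ell)}$ |
| Lattice [8, 9] | integer structure | $p\ge n+1$ | polynomial |
| **Theorem 4.2** | $s$ unknown real magnitudes | $p\ge sn+1$ | polynomial |

*Can an arbitrary sparse vector be recovered below $p=\theta^2n^2$, and at what cost?*

### 1.3 Contributions and Recent Developments

For $\theta\le\bar\theta<1/3$ and $p\ge Cn$, we recover every sparse vector exactly in time $p^{O(1+\theta^2n^2/p)}$. This removes the logarithms from [6] and makes the constant in front of $\theta^2n^2$ as small as desired. It also improves the exponent of [7] by a factor $\theta$, up to logarithms, and handles an arbitrary basis. For example, at $p=n^{3/2}$ and $\theta=n^{-1/5}$, the time drops from $\exp\tilde O(n^{0.3})$ to $\exp\tilde O(n^{0.1})$.

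The theorem also covers $\theta\ge1/3$, where fourth moments may carry no information. A second theorem extends the lattice method to unknown real values. Its case $s=1$ is known [8, 9], and the new case is $s\ge2$.

Several ingredients come from earlier work.

- Lifting a tensor to an operator on symmetric tensors is due to Hastings [10], in parallel with the Kikuchi hierarchy [11]. Trade-offs without logarithmic loss were recently proved for tensor PCA [12, 13] and for $k$XOR [14]. Those models have independent tensor entries, whereas ours has dependent, heavy-tailed ones.
- Hermite tensors are a standard tool for finding non-Gaussian directions [15], and products over distinct rows appear in [7]. We compute such products by color coding [16], following its use for self-avoiding walks in [17].
- The rounding program is that of [1, 2, 4]. Our initializers combine the rows used in [1, 3] with limited exhaustive search, as in sparse PCA [18].
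- Moment-matching lower bounds follow [19]. A truncated moment problem like ours, including the breakpoint $7/15$, appears in [20].

The main new step is a second-moment inequality (Lemma E.1), together with a growth argument that turns it into recovery.

### 1.4 Paper Organization and Notations

Section 2 defines the sparsity thresholds, Section 3 gives the algorithms, and Section 4 states the results and assembles the main proof. Section 5 discusses limitations. The remaining proofs are in the appendices.

The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices and tensors. We call the indices of a tensor its *legs*. We write $\mathrm{Sym}^k$ for the symmetric tensors in $(\mathbb R^n)^{\otimes k}$, and $\Pi_k$ for the orthogonal projection onto them. With $\gamma$ standard Gaussian, the Hermite polynomials and tensors are
$$\mathrm{He}_k(y)=\mathbb E(y+\mathrm i\gamma)^k,\qquad H_k(z)=\mathbb E(z+\mathrm i\gamma)^{\otimes k}.$$
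We work in real arithmetic. Gaussian sampling, eigendecomposition and linear programming are treated as exact polynomial-time operations.

## 2. Problem Formulation and Global Optimality

The input is any orthonormal basis $Y\in\mathbb R^{p\times n}$ of $\mathcal S$. The following standard fact lets us recognize $x_0$ in a list of candidates.

**Proposition 2.1 (Global optimality).** Almost surely, every vector of $\mathcal S$ with at least $n$ zero entries is a multiple of $x_0$.

To produce the list, we use the fact that a distribution with a large atom at zero cannot share many moments with the Gaussian. Put $\theta_0=0$ and
$$\theta_r=1-\frac{(2r)!!}{(2r+1)!!},\qquad\text{so that}\qquad\theta_1=\frac13,\quad\theta_2=\frac7{15},\quad\theta_3=\frac{19}{35},\quad\theta_r\uparrow1.$$

**Proposition 2.2 (Moment gap).** Let $\theta'<\theta_r$. There is $c_0=c_0(r,\theta')>0$ such that every bounded random variable $X$ with $\mathbb P(X\ne0)\le\theta'$ satisfies
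$$|\mathbb E\,\mathrm{He}_{2h}(X)|\ge c_0\,\mathbb E(1+X^2)^h\quad\text{for some }h\in\{1,\dots,2r\}.$$

Both propositions are proved in Appendix C.

## 3. Algorithm based on Self-Avoiding Power Iterations

Fix an integer $r\ge1$, a sparsity bound $\bar\theta<\theta_r$, and a level $\ell\in\{1,\dots,n\}$. If $n<\log p$, first adjoin independent Gaussian vectors to $\mathcal S$ until $n=\lceil\log p\rceil$. This preserves model (1.1). Set
$$L=\frac{64}{(1-\bar\theta)^2},\qquad \eta=\frac13\Big(1-\sqrt{\tfrac{2L}{1+2L}}\Big),\qquad C_1=\frac{30r^2}{\eta},$$
$$\nu=1+\frac n\ell,\qquad t=\ell+4r,\qquad D=\lceil C_1\ell\log\nu\rceil,\qquad\pi_0=\tfrac18\,9^{-4rD}.$$
Since $\nu\ge2$ and $\log(1+y)\le\sqrt y$, we have
$$\log\dim\mathrm{Sym}^t\le t\log(e\nu)\le13r\ell\log\nu,\qquad 8\ell\le D\le2C_1\sqrt{n\ell}\le2C_1n.\tag{3.1}$$

**Change of basis.** Draw a Haar orthogonal $n\times n$ matrix $O_0$ and an independent $n\times n$ standard Wishart matrix $\Omega_0$ with $p$ degrees of freedom. We work with the basis $Z=YO_0\Omega_0^{1/2}$.

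**Power iterations.** View a symmetric tensor $T$ of order $2h$ as an operator on $(\mathbb R^n)^{\otimes h}$, and define on $\mathrm{Sym}^t$
$$K(T)=\Pi_t\,(T\otimes I^{\otimes(t-h)})\,\Pi_t.$$
If $\mathrm{Sym}^t$ is identified with the forms of degree $t$ in $w\in\mathbb R^n$, then $K(T)=\frac{(t-h)!}{t!}\sum_{\alpha,\beta\in[n]^h}T_{\alpha\beta}w_\alpha\partial_\beta$. Its matrix can therefore be computed in time polynomial in $n^h$ and $\dim\mathrm{Sym}^t$.

> **Algorithm 1 (one pass).**
>
> 1. Draw a standard Gaussian $p\times n$ matrix $\Gamma$, and let $z'_1,\dots,z'_p$ be the rows of $(Z+\Gamma)/\sqrt2$.
> 2. Assign each $i\in[p]$ independently and uniformly to one of the batches $J_1,\dots,J_D$.
> 3. For each $h\in[2r]$, put $T_j=\sum_{i\in J_j}H_{2h}(z_i')$. For all $A\subseteq[D]$, compute
> $$M_\emptyset=I,\qquad M_A=\frac1{|A|}\sum_{j\in A}K(T_j)\,M_{A\setminus j}.\tag{3.2}$$
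> 4. For each $h$ and $A$, output an orthonormal eigenbasis of the symmetric $n\times n$ matrix $R_A$ defined by $v^\top R_Av=\operatorname{tr}\big(M_A^\top K(vv^\top)M_A\big)$.

The matrix $M_A$ averages the product of the $K(T_j)$, $j\in A$, over all orderings. No product uses a row twice. Averaging over orderings recovers the factor that is lost by splitting the rows into batches.

**Initialization and repetition.** Start a list with all nonzero vectors $Z^\top w$ such that $w\in\mathbb Z^p$ and $\|w\|_1\le2\ell$. Add the outputs of $p^{13}\pi_0^{-3}$ independent passes on the same $Z$.

**Rounding by linear programming.** For every $v$ in the list, solve
$$\min_q\|Zq\|_1\quad\text{subject to}\quad\langle v,q\rangle=1.\tag{3.3}$$
Return a resulting vector $Zq$ with the fewest nonzero entries.

**Vectors with few magnitudes.** For these we use a separate procedure, with an accuracy parameter $\varepsilon\in(0,1/2)$ and a large absolute constant $C_2$.

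> **Algorithm 2.** Put $Q=2^{\lceil C_2(p^2+p\log(1/\varepsilon))\rceil}$. Round the entries of $Q^s(I-YY^\top)$ to the nearest integers, obtaining $\tilde P$. Run LLL reduction on the lattice $\{(z,\tilde Pz):z\in\mathbb Z^p\}$, and return the part $z$ of the first reduced basis vector.

## 4. Main Results and Sketch of Analysis

### 4.1 Main Results

**Theorem 4.1.** Fix $r\ge1$ and $\bar\theta<\theta_r$. There is a constant $C=C(r,\bar\theta)$ with the following property. Let $0<\theta\le\bar\theta$ and $1\le\ell\le n$, and let $x_0$ be any nonzero vector with at most $\theta p$ nonzero entries. If
$$p\ge C\Big(n+\frac{\theta^2n^{2r}}{\ell^{2r-1}}\Big),\tag{4.1}$$
then, given any orthonormal basis of (1.1), the main procedure of Section 3 returns a nonzero multiple of $x_0$ with probability at least $1-4p^{-2}$. Its running time is at most $(p/\ell)^{C\ell}$.

For $r=1$ and $p\ge2Cn$, the choice $\ell=\lceil2C\theta^2n^2/p\rceil$ gives the time $p^{O(1+\theta^2n^2/p)}$ stated in the introduction.

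**Theorem 4.2.** Suppose the nonzero entries of $x_0$ have at most $s$ distinct absolute values, and $p\ge sn+1$. Algorithm 2 runs in time polynomial in $p$ and $\log(1/\varepsilon)$. With probability at least $1-2^{-p}$, it returns a nonzero integer vector $z$ within distance $\varepsilon$ of the line $\mathbb Rx_0$.

Suppose also that $x_0$ has at least $n$ zeros and that its nonzero magnitudes are at least $2\varepsilon\|x_0\|_\infty$. Then, with the same probability, $z$ has the same support as $x_0$, and one linear system recovers $\mathbb Rx_0$ exactly.

The third result concerns the *Gaussian model*
$$Z=xu^\top+G,\qquad P=I-uu^\top.\tag{4.2}$$
Here $u$ is a uniform unit vector independent of $x$. Given $x$ and $u$, the rows of $G$ are independent $\mathcal N(0,P)$ vectors.

**Theorem 4.3.** Let $r\ge1$ and $\theta_{r-1}<\theta<1$. There are $c>0$ and a distribution $\mu$ of variance one, consisting of an atom of mass $1-\theta$ at zero and a density, with the following property. Let $Z$ follow (4.2) with $x_i$ i.i.d. from $\mu$, and let $\Gamma$ be a standard Gaussian $p\times n$ matrix. If
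$$1\le\ell\le n\le p\le c\,\theta^2n^{2r}/\ell^{2r-1},$$
then every polynomial $f$ of degree at most $\ell$ satisfies $|\mathbb Ef(Z)|\le2(\mathbb Ef(\Gamma)^2)^{1/2}$. The constant $c$ is absolute for $r=1$, and depends only on $r$ and $\theta$ otherwise.

**Remark 4.4.** Degree $\ell$ is commonly used as a proxy for time $\exp\tilde\Theta(\ell)$. In that sense, Theorem 4.3 is evidence that both the trade-off (4.1) and the breakpoints $\theta_r$ are optimal. It is not a lower bound against all algorithms.

### 4.2 A Sketch of Analysis

We first remove the dependence on the given basis.

**Proposition 4.5 (Gaussian basis).** Let $p\ge2n$ and $\|x_0\|=1$. Let $\mathbb P$ be the law of the matrix $Z$ from Section 3. Let $\mathbb P'$ be the law (4.2) with $x=\chi x_0$, where $\chi\sim\chi_{p-n+1}$. Then $\mathbb E_{\mathbb P'}(d\mathbb P/d\mathbb P')^2\le2$.

*Proof.* See Appendix B.

In the next five propositions, $Z$ follows (4.2) with $u$ and $x$ fixed. We assume
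$$p/2\le\|x\|^2\le2p,\qquad n\ge\log p,$$
and that (4.1) holds with $C$ sufficiently large. Let $\mathcal I$ be the support of $x$, so that $|\mathcal I|\le\theta p$. Let $\mathcal H$ index its $\ell$ entries of largest magnitude.

Call $x$ *heavy* if $\|x_{\mathcal H}\|^2\ge64L\theta n$, and *light* otherwise. Call $v\ne0$ *aligned* if
$$\langle v,u\rangle^2\ge L\theta\|Pv\|^2.$$

**Proposition 4.6 (Good initialization).** If $x$ is heavy, the initial list contains an aligned vector with probability at least $1-p^{-4}$.

*Proof.* See Appendix D.

For light $x$, the mass is shared among many batches. Put $m=p/D$, and let $c_0$ be the constant of Proposition 2.2 for $\theta'=(\bar\theta+\theta_r)/2$.

**Proposition 4.7 (Good batches).** Let $x$ be light. With probability at least $1/2$ over the partition, there are $h\in[2r]$ and $\mathcal G\subseteq[D]$, with $|\mathcal G|\ge D/(4r)$, such that the following holds for every $j\in\mathcal G$. Writing $S_j=\sum_{i\in J_j}(1+x_i^2)^h$,

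1. $|J_j|\le2m$, and $1+x_i^2\le320L\theta\nu$ for all $i\in J_j$;
2. $\big|\sum_{i\in J_j}\mathrm{He}_{2h}(x_i)\big|\ge c_0S_j$;
3. $S_j\ge m/2$, and if $h\ge2$ then $S_j\ge m/(128\theta)$.

*Proof.* See Appendix D.

The next step is the central one. After normalization, the mean of $M_A$ has norm at least one. On the other hand, the recursion (3.2) contracts on average as long as no iterate is biased towards $u$.

**Proposition 4.8 (Growth forces alignment).** Fix a partition, $h$ and $\mathcal G$ as in Proposition 4.7. For some $A\subseteq\mathcal G$,
$$\mathbb E\,u^\top R_Au>2L\theta\;\mathbb E\operatorname{tr}(PR_A),$$
where the expectation is over $G$ and $\Gamma$.

*Proof.* See Appendix E.

This inequality between expectations gives a pass only a small chance of success. The noise $\Gamma$ lets us amplify that chance without new data.

**Proposition 4.9 (Amplification).** If $x$ is light, some pass outputs an aligned vector with probability at least $1-2p^{-4}$.

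*Proof.* See Appendix F.

**Proposition 4.10 (Success of rounding).** With probability at least $1-2p^{-4}$, simultaneously for all aligned $v$, the unique solution of (3.3) is $u/\langle v,u\rangle$.

*Proof.* See Appendix G.

**Proof of Theorem 4.1.**

1. **Padding.** Condition (4.1) forces $p\ge C$, and $\lceil\log p\rceil^{2r}=o(p)$. After enlarging $C$, the padded instance therefore satisfies (4.1) with any prescribed constant. So we may assume $n\ge\log p$.

2. **An aligned candidate.** Work under $\mathbb P'$. We have $p/2\le\chi^2\le2p$ except with probability $p^{-4}$. Condition on such a $\chi$ and on $u$. By Proposition 4.6 or 4.9, the list contains an aligned vector except with probability $2p^{-4}$.

3. **Rounding and selection.** Except with a further probability $2p^{-4}$, rounding this vector gives a nonzero multiple of $Zu=x$. It has at least $(1-\bar\theta)p\ge n$ zeros. Every candidate is a nonzero vector of $\mathcal S$, so Proposition 2.1 shows that the selected one is a multiple of $x_0$.

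4. **Arbitrary basis.** The failure probability under $\mathbb P'$ is at most $5p^{-4}$. By Proposition 4.5 and Cauchy–Schwarz, it is at most $\sqrt{10}\,p^{-2}$ under $\mathbb P$.

5. **Time.** The initial list has at most $4^\ell\binom{p+2\ell}{2\ell}$ elements. This number, the number of passes, $2^D$ and $\dim\mathrm{Sym}^t$ are all $(p/\ell)^{O(\ell)}$, because $\nu\le p/\ell$ and $p\le(p/\ell)^\ell$. The total work is polynomial in these quantities and $p$. ∎

Theorems 4.2 and 4.3 are proved in Appendices H and I.

## 5. Connections and Discussion

The polynomial exponents here are large and have not been optimized. The methods of [1, 5, 6] are much faster where they apply. Theorem 4.1 is also a worst-case statement about $x_0$. For particular vectors, such as Bernoulli–Gaussian ones, fourth moments remain useful beyond $\theta=1/3$ [6].

We do not obtain polynomial time at $p=n^{2-\delta}$ for arbitrary vectors of linear sparsity. Mao and Wein conjecture that this is impossible [6]. Theorem 4.2 shows that a hard vector in that range must have at least about $n^{1-\delta}$ distinct magnitudes. Like the earlier lattice methods, it needs input of very high precision.

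Proposition 4.5 uses no sparsity. For $p\ge2n$, it transfers any high-probability recovery guarantee in the Gaussian model, with the stated normalization, to an arbitrary basis.

## Appendix A. Technical Tools and Preliminaries

**Lemma A.1 (Gaussian estimates).** A standard Gaussian vector of dimension at most $n$ has norm at most $4\sqrt n$, except with probability $e^{-4n}$. There are absolute constants $C',c'>0$ such that, for $k\ge C'n$, a standard Gaussian $k\times(n-1)$ matrix $\Phi$ satisfies $\|\Phi w\|_1\ge\frac k2\|w\|$ for all $w$, except with probability $2e^{-c'k}$.

The first statement is Gaussian concentration. The second follows from [1, Lemma A.14].

**Lemma A.2 (Hypercontractivity [21, 22]).** Let $\gamma,\gamma'$ be independent standard Gaussian vectors.

1. A polynomial $f$ of degree at most $k$ satisfies $(\mathbb Ef(\gamma)^4)^{1/2}\le3^k\,\mathbb Ef(\gamma)^2$.
2. For $\phi\ge0$, put $U_\rho\phi(y)=\mathbb E\phi(\rho y+\sqrt{1-\rho^2}\gamma')$. If $b<a<1$ are nonzero and $0\le\rho\le\sqrt{(1-a)/(1-b)}$, then
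$$\big(\mathbb E\,(U_\rho\phi(\gamma))^b\big)^{1/b}\ge\big(\mathbb E\,\phi(\gamma)^a\big)^{1/a}.$$

**Lemma A.3 (Hermite identities).** Let $H^\perp_k$ be the Hermite tensor of the space $u^\perp$.

1. Let $g\perp u$. Applying $uu^\top$ to $a$ chosen legs of $H_k(yu+g)$, and $P$ to the others, gives $\mathrm{He}_a(y)\,u^{\otimes a}\otimes H^\perp_{k-a}(g)$, up to the order of the legs.
2. For $g\sim\mathcal N(0,P)$ and $k\ge1$, the tensor $H_k^\perp(g)$ is centered, and $\mathbb E\langle H_k^\perp(g),B\rangle^2\le k!\|B\|^2$ for all $B$.
3. Let $y'=(y+\xi)/\sqrt2$ with $\xi\sim\mathcal N(0,1)$. Then
$$\mathbb E\,\mathrm{He}_k(y')=2^{-k/2}\mathrm{He}_k(y),\quad\mathbb E\,\mathrm{He}_k(y')^2\le C(k)(1+y^2)^k,\quad\operatorname{Var}\mathrm{He}_k(y')\le C(k)(1+y^2)^{k-1}.$$

*Proof.* Part 1 follows from the definition, because the components of $\gamma$ along $u$ and in $u^\perp$ are independent. Part 2 is Hermite orthogonality. Part 3 follows from the addition formula
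$$\mathrm{He}_k(y')=2^{-k/2}\sum_j\binom kj\mathrm{He}_{k-j}(y)\,\mathrm{He}_j(\xi).\qquad∎$$

**Lemma A.4 (Symmetric legs).** If $k-b\ge\ell$, then for all $y\in(\mathbb R^n)^{\otimes(k-b)}$,
$$\sum_{\alpha\in[n]^b}\|\Pi_k(e_\alpha\otimes y)\|^2\le\nu^b\|y\|^2.$$
Consequently, if a tensor is symmetric in $k$ of its legs, contracting $b$ of those with $b$ other legs multiplies its norm by at most $\nu^{b/2}$.

*Proof.* For $b=1$ we may symmetrize $y$ first. Let $y[i]$ be its slice with first index $i$. Separating the permutations that fix the first leg from the rest gives
$$\|\Pi_k(e_i\otimes y)\|^2=\frac1k\|y\|^2+\frac{k-1}k\|y[i]\|^2.$$
The sum over $i$ is $\frac{n+k-1}k\|y\|^2\le\nu\|y\|^2$. Iterating proves the inequality.

The contraction is the adjoint of the map $y\mapsto\sum_\alpha e_\alpha\otimes\Pi_k(e_\alpha\otimes y)$, tensored with the identity on the remaining legs. This proves the second claim. ∎

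## Appendix B. An Arbitrary Basis vs. a Gaussian Basis

**Proof of Proposition 4.5.** Write $\mathcal W(k)$ for the standard Wishart law in dimension $n-1$ with $k$ degrees of freedom.

By polar decomposition, $B=O_0\Omega_0^{1/2}$ has density proportional to $|\det B|^{p-n}e^{-\|B\|^2/2}$. This density is invariant under left multiplication by orthogonal matrices. So we may take $Y=[x_0,V]$, where $V$ is a uniform orthonormal $(n-1)$-frame in $x_0^\perp$, independent of $B$.

A standard Gaussian $n\times n$ matrix can be written as
$$\begin{pmatrix}\chi&\gamma^\top\\0&\Omega^{1/2}\end{pmatrix}O,$$
where $\chi\sim\chi_1$, $\gamma\sim\mathcal N(0,I_{n-1})$, $\Omega\sim\mathcal W(n)$ and the Haar matrix $O$ are independent. To see this, take the polar decomposition of its last $n-1$ rows. Complete their orthonormal factor to $O$, choosing the sign of the first row so that $\chi\ge0$.

Reweighting by $|\det|^{p-n}=\chi^{p-n}(\det\Omega)^{(p-n)/2}$ preserves independence. It changes the laws to $\chi\sim\chi_{p-n+1}$ and $\Omega\sim\mathcal W(p)$. Thus, under $\mathbb P$,
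$$Z\overset{d}{=}\big[\,\chi x_0,\ \ x_0\gamma^\top+V\Omega^{1/2}\,\big]\,O.$$
If instead $\Omega\sim\mathcal W(p-1)$, the second block is a standard Gaussian $p\times(n-1)$ matrix. The law of $Z$ is then $\mathbb P'$, with $u^\top$ the first row of $O$.

The density of $\mathcal W(p)$ relative to $\mathcal W(p-1)$ is proportional to $\sqrt{\det\Omega}$. Under $\mathcal W(p-1)$, Bartlett's decomposition writes $\det\Omega$ as a product of independent $\chi_j^2$ variables with $p-n+1\le j\le p-1$. Since $\operatorname{Var}\chi_j\le1$, the second moment of the density is
$$\prod_{j=p-n+1}^{p-1}\frac{j}{(\mathbb E\chi_j)^2}\le\prod_{j=p-n+1}^{p-1}\frac j{j-1}=\frac{p-1}{p-n}\le2.$$
Passing to $Z$ cannot increase this second moment, by conditional Jensen. ∎

## Appendix C. Proof of Global Optimality and the Moment Gap

**Proof of Proposition 2.1.** Put $G_0=[g_1,\dots,g_{n-1}]$, and fix $J\subseteq[p]$ with $|J|=n$. Project the columns of $(G_0)_J$ onto the orthogonal complement of $(x_0)_J$ in $\mathbb R^J$. This complement has dimension at least $n-1$, so the projected matrix is almost surely injective. Hence $(\alpha x_0+G_0q)_J=0$ forces $q=0$. There are finitely many sets $J$. ∎

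**Proof of Proposition 2.2.** Choose $K_0>0$ such that $\mathrm{He}_{4r}(y)\ge\frac12(1+y^2)^{2r}-K_0$ for all $y$. If $\mathbb E(1+X^2)^{2r}\ge4K_0$, then $h=2r$ works with constant $1/4$.

Otherwise, consider the even polynomial $\psi(y)=\sum_{j\le2r}\mathrm{He}_j(0)\mathrm{He}_j(y)/j!$. By orthogonality,
$$\mathbb E\psi(\gamma)^2=\psi(0)=\sum_{j\le2r}\frac{\mathrm{He}_j(0)^2}{j!}=\sum_{i\le r}\binom{2i}i4^{-i}=\frac1{1-\theta_r}.\tag{C.1}$$
Therefore $\psi^2=\psi(0)+\sum_{h=1}^{2r}a_h\mathrm{He}_{2h}$, with coefficients depending only on $r$. The atom at zero gives $\mathbb E\psi(X)^2\ge(1-\theta')\psi(0)^2$. Hence
$$\sum_{h=1}^{2r}a_h\,\mathbb E\,\mathrm{He}_{2h}(X)\ge\frac{\theta_r-\theta'}{(1-\theta_r)^2}>0.$$
So some $|\mathbb E\,\mathrm{He}_{2h}(X)|$ is at least a positive constant depending only on $r$ and $\theta'$. Since $\mathbb E(1+X^2)^h\le4K_0$, the claim follows. ∎

## Appendix D. Good Initialization and Good Batches

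**Proof of Proposition 4.6.** Put $w_i=\operatorname{sign}(x_i)\lceil\sqrt\ell\,|x_i|/\|x_{\mathcal H}\|\rceil$ for $i\in\mathcal H$, and $w_i=0$ elsewhere. Then
$$\|w\|_1\le2\ell,\qquad\|w\|\le2\sqrt\ell,\qquad\langle w,x\rangle\ge\sqrt\ell\,\|x_{\mathcal H}\|.$$
The candidate $v=Z^\top w$ has $\langle v,u\rangle^2=\langle w,x\rangle^2\ge64L\theta n\ell$. The vector $w$ does not depend on $G$. So Lemma A.1 gives $\|Pv\|^2=\|G^\top w\|^2\le64n\ell$, except with probability $e^{-4n}\le p^{-4}$. ∎

**Proof of Proposition 4.7.** Put $\beta=64L\theta n/\ell$. Because $x$ is light,
$$x_i^2\le\beta\ \text{ for }i\notin\mathcal H,\qquad\sum_{i\notin\mathcal H}x_i^2\ge p/2-64Ln\ge p/4.$$
The sum has at most $\theta p$ nonzero terms, so $\theta\beta\ge1/4$. In particular, $1+x_i^2\le5\beta\le320L\theta\nu$ for $i\notin\mathcal H$.

Choose $\delta=\delta(r,\bar\theta)\in(0,1/2)$ with $(1+\delta)\bar\theta\le(1-\delta)\theta'$. Call a batch $J$ *regular* if
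$$J\cap\mathcal H=\emptyset,\qquad\big||J|-m\big|\le\delta m,\qquad|J\cap\mathcal I|\le(1+\delta)\theta m,\qquad\sum_{i\in J\setminus\mathcal H}x_i^2\ge m/8.$$
The last sum has mean at least $m/4$, and its variance is at most $\beta$ times its mean. By a union bound and Chebyshev's inequality, a given batch is irregular with probability at most
$$\frac\ell D+\frac1{\delta^2m}+\frac1{\delta^2\theta m}+\frac{16\beta}m\le\frac18+\Big(16+\frac8{\delta^2}\Big)\frac\beta m.$$
By (3.1), the AM–GM inequality and (4.1),
$$\frac\beta m\le128LC_1\frac{\theta n^{3/2}\ell^{-1/2}}p\le64LC_1\frac{n+\theta^2n^2/\ell}p\le\frac{64LC_1}C.$$
For large $C$, each batch is therefore irregular with probability at most $1/4$. By Markov's inequality, at least $D/2$ batches are regular with probability at least $1/2$.

A regular batch satisfies item 1, and its fraction of nonzero entries is at most $\theta'$. Proposition 2.2, applied to its empirical distribution, gives item 2 for some $h\in[2r]$. One value of $h$ serves at least $D/(4r)$ batches, and these form $\mathcal G$.

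Finally, $S_j\ge|J_j|\ge m/2$. For $h\ge2$, Cauchy–Schwarz gives
$$S_j\ge\sum_{i\in J_j}x_i^4\ge\frac{(m/8)^2}{2\theta m}=\frac m{128\theta}.\qquad∎$$

## Appendix E. Bounding the Growth of the Iterates

### E.1 One step of the recursion

Let $\mathcal V$ and $\mathcal E$ be finite-dimensional Euclidean spaces. For
$$W\in(\mathbb R^n)^{\otimes k}\otimes\mathcal V,\qquad F\in\mathcal V\otimes\mathrm{Sym}^\tau\otimes\mathcal E,$$
write $WF\in(\mathbb R^n)^{\otimes(k+\tau)}\otimes\mathcal E$ for their contraction over $\mathcal V$. We call the first $k$ legs of $W$ its *output legs*.

**Lemma E.1.** Let $k\ge0$ and $\tau\ge\ell+k$, and let $\omega_1,\dots,\omega_d$ be independent. Suppose that for each $j$:

- $W_j$ is a centered function of $\omega_j$, with $\mathbb E\langle W_j,B\rangle^2\le\sigma^2\|B\|^2$ for all $B$;
- $F_j$ is a square-integrable function of $(\omega_i)_{i\ne j}$.

Then
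$$\mathbb E\Big\|\Pi_{k+\tau}\sum_{j=1}^dW_jF_j\Big\|^2\le\sigma^2\,\nu^{\max(k-1,0)}\,(n+d)\sum_{j=1}^d\mathbb E\|F_j\|^2.$$

*Proof.* The covariance assumption gives, for every fixed linear map $\Lambda$,
$$\mathbb E\|\Lambda W_j\|^2\le\sigma^2\sum_B\|\Lambda B\|^2,\tag{E.1}$$
where $B$ runs over an orthonormal basis. If $k=0$, this yields $\mathbb E\|W_jF_j\|^2\le\sigma^2\mathbb E\|F_j\|^2$, and Cauchy–Schwarz over $j$ finishes the proof.

Let $k\ge1$. Let $\Pi'=I\otimes\Pi_{k+\tau-1}$ symmetrize all legs except the first. Since $\Pi_{k+\tau}=\Pi_{k+\tau}\Pi'$, it suffices to bound $\mathbb E\|\Pi'\sum_jW_jF_j\|^2$. We expand the square.

*Diagonal terms.* Condition on $F_j$ and apply (E.1) to the map $W\mapsto\Pi'WF_j$. The sum over the first output leg gives a factor $n$. By Lemma A.4, the sum over the other output legs gives at most $\nu^{k-1}$. The sum over $\mathcal V$ adds up the squared norms of the slices of $F_j$. Hence
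$$\mathbb E\|\Pi'W_jF_j\|^2\le\sigma^2n\nu^{k-1}\,\mathbb E\|F_j\|^2.$$

*Off-diagonal terms.* The projection $\Pi'$ is an average of permutations $\pi$ of the legs that fix the first leg. Fix such a $\pi$ and indices $i\ne j$. Condition on all variables except $\omega_i$ and $\omega_j$.

The pair $(W_i,F_j)$ now depends only on $\omega_i$, and the pair $(W_j,F_i)$ depends only on $\omega_j$. So $\mathbb E\langle W_iF_i,\pi W_jF_j\rangle$ is a complete contraction of the two tensors
$$U=\mathbb E[W_i\otimes F_j],\qquad V=\mathbb E[W_j\otimes F_i].$$
For any scalar random variable $\varphi$,
$$\|\mathbb E[W_i\varphi]\|^2=\sup_{\|B\|=1}\big(\mathbb E[\langle W_i,B\rangle\varphi]\big)^2\le\sigma^2\,\mathbb E\varphi^2.$$
Summing over the coordinates of $F_j$ gives $\|U\|^2\le\sigma^2\mathbb E\|F_j\|^2$. Likewise $\|V\|^2\le\sigma^2\mathbb E\|F_i\|^2$.

Suppose $\pi$ pairs $b$ output legs of $W_i$ with symmetric legs of $F_j$. The other $k-b$ output legs of $W_i$ are then paired with output legs of $W_j$. Consequently, exactly $b$ output legs of $W_j$ are paired with symmetric legs of $F_i$. Since $\pi$ fixes the first leg, $b\le k-1$.

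These are the only contractions internal to $U$ or to $V$. All the others, including those over $\mathcal V$ and $\mathcal E$, join $U$ to $V$. Perform the internal contractions using Lemma A.4, which applies because $\tau-b\ge\ell$. Then Cauchy–Schwarz gives
$$|\mathbb E\langle W_iF_i,\pi W_jF_j\rangle|\le\nu^b\|U\|\|V\|\le\tfrac12\sigma^2\nu^{k-1}\big(\mathbb E\|F_i\|^2+\mathbb E\|F_j\|^2\big).$$
Remove the conditioning, average over $\pi$, and sum over $i\ne j$. The off-diagonal terms total at most $\sigma^2\nu^{k-1}(d-1)\sum_j\mathbb E\|F_j\|^2$. ∎

### E.2 Proof of Proposition 4.8

In this proof, $C'$ denotes constants that depend only on $r$ and $\bar\theta$, and not on $C$.

**Normalization.** Put $\xi=\Gamma u$ and $G'=(G+\Gamma P)/\sqrt2$. Then $z_i'=x_i'u+g_i'$, where $x_i'=(x_i+\xi_i)/\sqrt2$ and $g_i'$ is the $i$-th row of $G'$. The variables $\xi_i\sim\mathcal N(0,1)$ and $g_i'\sim\mathcal N(0,P)$ are all independent. By Lemma A.3 and Proposition 4.7, for $j\in\mathcal G$,
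$$\mathbb ET_j=\kappa_ju^{\otimes2h},\qquad|\kappa_j|\ge2^{-h}c_0S_j.$$
Replacing $T_j$ by $T_j/\kappa_j$ multiplies each $R_A$ by a positive deterministic number, which does not affect the claim. We make this replacement and write
$$T_j=u^{\otimes2h}+W_j,\qquad K_*=K(u^{\otimes2h}).$$

Put $d_0=|\mathcal G|$, and let $N_d^2$ be the maximum of $\mathbb E\|M_A\|^2$ over $A\subseteq\mathcal G$ with $|A|=d$. Independence of the batches gives $\mathbb EM_A=K_*^{|A|}$, and $K_*$ fixes $u^{\otimes t}$. Therefore
$$N_{d_0}\ge1,\qquad N_0^2=\dim\mathrm{Sym}^t.\tag{E.2}$$

View $M_A$ as an element of $\mathrm{Sym}^t\otimes\mathcal E$, where $\mathcal E$ indexes its columns. Let $\mathcal U$ apply $uu^\top$ to the first leg. Then $u^\top R_Au=\|\mathcal UM_A\|^2$ and $\operatorname{tr}R_A=\|M_A\|^2$.

Suppose the proposition is false. Then for every $A\subseteq\mathcal G$,
$$\mathbb E\|\mathcal UM_A\|^2\le\frac{2L\theta}{1+2L\theta}\,\mathbb E\|M_A\|^2\le\min\{2L\theta,\,(1-3\eta)^2\}\,N_{|A|}^2.\tag{E.3}$$
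Fix $A\subseteq\mathcal G$ with $|A|=d\ge1$, and split (3.2) as
$$M_A=\frac1d\sum_{j\in A}K_*M_{A\setminus j}+\frac1d\sum_{j\in A}K(W_j)M_{A\setminus j}.\tag{E.4}$$

**The signal term.** We have $\|K_*M\|\le\|\mathcal UM\|$. By (E.3), the first term of (E.4) has $L^2$ norm at most $(1-3\eta)N_{d-1}$.

**The noise term.** Insert $I=uu^\top+P$ on each of the $2h$ legs of $W_j$. This splits the second term into $4^h$ blocks. Consider a block in which $a$ input legs and $b$ output legs lie along $u$. By symmetry, we may take them to be the first ones. Put $b'=\min(b,h-1)$.

This block of $W_j$ is a sum of independent centered terms indexed by $i\in J_j$. By Lemma A.3, its covariance has operator norm at most
$$\frac{C'}{S_j^2}\sum_{i\in J_j}(1+x_i^2)^{\min(a+b,\,2h-1)}\le\frac{C'(\theta\nu)^{b'}}{S_j}.\tag{E.5}$$
The last inequality uses $\min(a+b,2h-1)\le h+b'$ and item 1 of Proposition 4.7. Let $\sigma^2$ be the largest of these operator norms over $j\in A$.

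Since $\|\Pi_t(u^{\otimes b}\otimes y)\|\le\|\Pi_{t-b}y\|$, we may discard the $b$ output legs along $u$. Apply Lemma E.1 with
$$k=h-b,\qquad\tau=t-h,\qquad\mathcal V=(\mathbb R^n)^{\otimes h},\qquad F_j=\begin{cases}M_{A\setminus j},&a=0,\\ \mathcal UM_{A\setminus j},&a\ge1.\end{cases}$$
Here $\tau\ge\ell+2r\ge\ell+k$. The squared $L^2$ norm of the block's contribution to (E.4) is at most
$$\frac{n+d}d\,\sigma^2\nu^{h-1-b'}\max_j\mathbb E\|F_j\|^2.$$
We claim that
$$\sigma^2\nu^{h-1-b'}\max_j\mathbb E\|F_j\|^2\le C'\,\frac{1+\theta^2\nu^{h-1}}m\,N_{d-1}^2.$$
We always have $\mathbb E\|F_j\|^2\le N_{d-1}^2$. The claim follows from (E.5) and Proposition 4.7 in each of four cases.

- If $h=1$, then $b'=0$ and $\sigma^2\le C'/m$.
- If $h\ge2$ and $b\ge1$, then $b'\ge1$ and $\sigma^2\le C'\theta(\theta\nu)^{b'}/m\le C'\theta^2\nu^{b'}/m$.
- If $h\ge2$ and $a=b=0$, the left side of (E.5) equals $C'|J_j|/S_j^2$, so $\sigma^2\le C'\theta^2/m$.
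- If $h\ge2$, $b=0$ and $a\ge1$, then $\sigma^2\le C'\theta/m$. The second factor of $\theta$ comes from (E.3), which gives $\mathbb E\|F_j\|^2\le2L\theta N_{d-1}^2$.

Add the blocks by the triangle inequality. Use $m=p/D$, $d\le D\le2C_1n$, $D\le4rd_0$ and $\nu\le2n/\ell$. The squared $L^2$ norm of the noise term is then at most
$$C'\,\frac{d_0}d\cdot\frac{n+\theta^2n^{2r}/\ell^{2r-1}}p\,N_{d-1}^2\le\eta^2\,\frac{d_0}d\,N_{d-1}^2,$$
provided $C$ is large enough.

**Conclusion.** We have shown that
$$N_d\le\big(1-3\eta+\eta\sqrt{d_0/d}\big)N_{d-1}.$$
The average of $\sqrt{d_0/d}$ over $1\le d\le d_0$ is at most $2$. By the AM–GM inequality and (3.1),
$$N_{d_0}\le(1-\eta)^{d_0}N_0\le\exp\Big(\Big(\frac{13r}2-\frac{\eta C_1}{4r}\Big)\ell\log\nu\Big)=\nu^{-r\ell}<1.$$
This contradicts (E.2). ∎

## Appendix F. Amplifying the Success Probability

Re-randomizing an instance is a familiar amplification device in average-case complexity. We analyze it with reverse hypercontractivity.

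**Proof of Proposition 4.9.** Say that a pass *succeeds* if one of its matrices $R_A$ satisfies $u^\top R_Au>L\theta\operatorname{tr}(PR_A)$. In that case, write $R_A=\sum_i\lambda_iv_iv_i^\top$ with $\lambda_i\ge0$. Then
$$\sum_i\lambda_i\big(\langle v_i,u\rangle^2-L\theta\|Pv_i\|^2\big)>0,$$
so some output vector $v_i$ is aligned.

*One pass.* Fix a partition as in Proposition 4.7, and a set $A$ as in Proposition 4.8. Put $X=u^\top R_Au$ and $X'=\operatorname{tr}(PR_A)$. Then
$$\mathbb E\big[X\mathbf 1_{X>L\theta X'}\big]\ge\mathbb EX-L\theta\,\mathbb EX'\ge\tfrac12\mathbb EX>0.$$
The variable $X$ is a sum of squares of polynomials of degree at most $4rD$ in $(G',\xi)$. Part 1 of Lemma A.2 and the triangle inequality give $(\mathbb EX^2)^{1/2}\le3^{4rD}\,\mathbb EX$. By Cauchy–Schwarz,
$$\mathbb P(X>L\theta X')\ge\tfrac14\,9^{-4rD}.$$
Including the randomness of the partition, a pass succeeds with probability at least $\pi_0$.

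*Many passes.* Success is determined by $G'$, $\xi$ and the partition. The last two are independent of $(G,G')$. Let $\phi(G')\in[0,1]$ be the probability of success given $G'$, so that $\mathbb E\phi\ge\pi_0$.

In orthonormal coordinates on $u^\perp$, the matrices $G$ and $\Gamma P$ are independent and standard Gaussian. So the probability of success given $G$ is $U_{1/\sqrt2}\,\phi(G)$. Part 2 of Lemma A.2, with $a=1/3$ and $b=-1/3$, gives
$$\mathbb E\big(U_{1/\sqrt2}\,\phi(G)\big)^{-1/3}\le\big(\mathbb E\phi^{1/3}\big)^{-1}\le\pi_0^{-1}.$$
By Markov's inequality, $U_{1/\sqrt2}\,\phi(G)\ge\pi_0^3p^{-12}$ except with probability $p^{-4}$. Given such a $G$, the $p^{13}\pi_0^{-3}$ passes are independent. They all fail with probability at most $e^{-p}\le p^{-4}$. ∎

## Appendix G. Rounding to the Planted Vector

**Proof of Proposition 4.10.** By Lemma A.1, except with probability $2p^{-4}$,
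$$\|G^\top\operatorname{sign}(x)\|\le4\sqrt{np}\le\tfrac14(1-\bar\theta)p,\qquad\|G_{\mathcal I^c}w\|_1\ge\tfrac12(1-\bar\theta)p\|w\|\quad\text{for all }w\perp u.$$
Let $v$ be aligned. By symmetry we may assume $v_1=\langle v,u\rangle>0$. A feasible point of (3.3) has the form $q=\alpha u+w$, with $w\perp u$ and $\alpha=(1-\langle Pv,w\rangle)/v_1$. Then
$$\|Zq\|_1\ge\langle\operatorname{sign}(x),\,\alpha x+Gw\rangle+\|G_{\mathcal I^c}w\|_1\ge\frac{\|x\|_1}{v_1}+\|w\|\Big(\frac{(1-\bar\theta)p}4-\frac{\|x\|_1\|Pv\|}{v_1}\Big).$$
Since $\|x\|_1\le\sqrt{2\theta}\,p$, alignment gives
$$\frac{\|x\|_1\|Pv\|}{v_1}\le\sqrt{2/L}\;p<\frac{(1-\bar\theta)p}4.$$
So the objective exceeds $\|x\|_1/v_1$ whenever $w\ne0$, and it equals that value at $w=0$. ∎

## Appendix H. Vectors with Few Distinct Magnitudes

We use two classical results.

- Dirichlet's theorem: for any $s-1$ real numbers and any integer $Q\ge2$, there is an integer $1\le k\le Q^{s-1}$ such that $k$ times each number is within $1/Q$ of an integer.
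- The LLL algorithm [23]: given a basis of an integer lattice of rank $p$, it finds in polynomial time a nonzero lattice vector at most $2^{p/2}$ times as long as the shortest one.

**Proof of Theorem 4.2.** The entries of $\tilde P$ have $O(s\log Q)$ bits, which gives the running time. After scaling and relabeling, assume $x_0(1)=\|x_0\|_\infty=1$. Put $P_\perp=I-YY^\top$. The implied constants below are absolute and do not depend on $C_2$.

*A short vector exists.* Apply Dirichlet's theorem to the nonzero magnitudes other than $1$, and round $kx_0$ to the nearest integer vector $z_0$. Then
$$z_0\ne0,\qquad\|z_0\|\le\sqrt p\,Q^{s-1},\qquad\|P_\perp z_0\|\le\sqrt p/Q.$$
Since $\|\tilde P-Q^sP_\perp\|\le p/2$, the lattice vector $(z_0,\tilde Pz_0)$ has norm $O(p^{3/2}Q^{s-1})$. So for some $\Lambda=2^{O(p)}$, the output $z\ne0$ satisfies
$$\|z\|\le R:=\Lambda Q^{s-1},\qquad\|P_\perp z\|\le\Lambda/Q.\tag{H.1}$$

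*Every short vector is near the line.* The space $\mathcal S^\perp$ is a uniform $(p-n)$-dimensional subspace of $x_0^\perp$. For a fixed $z\notin\mathbb Rx_0$, the ratio $\|P_\perp z\|^2/\operatorname{dist}(z,\mathbb Rx_0)^2$ therefore has the $\mathrm{Beta}(\frac{p-n}2,\frac{n-1}2)$ law. It follows that
$$\mathbb P\big(\|P_\perp z\|\le y\operatorname{dist}(z,\mathbb Rx_0)\big)\le2^{O(p)}y^{p-n}\quad\text{for all }y>0.$$
For $y\le1/2$ this comes from the Beta density, and for $y>1/2$ it is trivial.

Fix $\Delta\ge\varepsilon$. Consider the integer vectors with $\|z\|\le R$ and $\Delta<\operatorname{dist}(z,\mathbb Rx_0)\le2\Delta$. They satisfy $|z_i-z_1x_0(i)|\le4\Delta$ for every $i$, so there are at most $3R(9\Delta/\varepsilon)^{p-1}$ of them. The probability that one of them satisfies (H.1) is at most
$$3R\Big(\frac{9\Delta}\varepsilon\Big)^{p-1}2^{O(p)}\Big(\frac\Lambda{Q\Delta}\Big)^{p-n}\le2^{O(p^2)}\varepsilon^{-p}\,R\,\Delta^{n-1}Q^{n-p}.$$
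Sum over $\Delta=2^j\varepsilon\le R$. The total is at most
$$2^{O(p^2)}\varepsilon^{-p}R^nQ^{n-p}\le2^{O(p^2)}\varepsilon^{-p}Q^{sn-p}\le2^{-p},$$
because $sn-p\le-1$ and $C_2$ is large. This proves the first assertion.

*Exact recovery.* Suppose $\|z-\lambda x_0\|\le\varepsilon<1/2$. By integrality, $z$ vanishes off the support of $x_0$. Since $z\ne0$, we have $|\lambda|>1/2$. Under the additional hypotheses, every nonzero entry of $\lambda x_0$ then exceeds $\varepsilon$ in magnitude, so the two supports agree. By Proposition 2.1, the vectors of $\mathcal S$ that vanish off this support form exactly the line $\mathbb Rx_0$. ∎

## Appendix I. The Low-Degree Bound

**Proof of Theorem 4.3.**

*The distribution.* We construct $\mu$ to match the Gaussian moments through degree $4r-1$. For $r=1$, take
$$\mu=(1-\theta)\delta_0+\theta\,\mathrm{Unif}\big[-\sqrt{3/\theta},\sqrt{3/\theta}\,\big].$$

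For $r\ge2$, define $\Lambda(f)=\mathbb Ef(\gamma)-(1-\theta)f(0)$ on polynomials of degree at most $4r-2$. If $\deg f\le2r-1$, then Cauchy–Schwarz in the Hermite basis, (C.1), and $\mathrm{He}_{2r-1}(0)=0$ give
$$f(0)^2\le\mathbb Ef(\gamma)^2/(1-\theta_{r-1}).$$
Hence $\Lambda(f^2)>0$ for all such $f\ne0$.

Let $\mathcal A_\delta$ denote convolution with $\mathrm{Unif}[-\delta,\delta]$. On polynomials of degree at most $4r-2$, it is invertible and tends to the identity as $\delta\to0$. So for small $\delta$, the functional $\Lambda\circ\mathcal A_\delta^{-1}$ is also strictly positive on nonzero squares. By the truncated Hamburger theorem [24], any such functional is integration against a finitely supported positive measure.

Convolve that measure with $\mathrm{Unif}[-\delta,\delta]$, symmetrize it, and add $(1-\theta)\delta_0$. The resulting $\mu$ is compactly supported and matches the Gaussian moments through degree $4r-2$. By symmetry it also matches degree $4r-1$.

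*The low-degree norm.* Put $\hat\mu_j=\mathbb E_\mu\mathrm{He}_j/\sqrt{j!}$, so that $\hat\mu_j=0$ for $1\le j<4r$. The definition of $\mathrm{He}_j$ gives
$$|\mathrm{He}_j(y)|\le(|y|+\sqrt j)^j\le\sqrt{j!}\,\big(\sqrt e\,(1+|y|)\big)^j.$$
Hence $\hat\mu_j^2\le\theta^2(B/\theta)^j$ for $j\ge4r$. The constant $B$ is absolute when $r=1$, and depends on $r$ and $\theta$ otherwise.

The formula of Mao and Wein [6] for model (4.2) states that, with $u'$ an independent copy of $u$,
$$\sup_{\deg f\le\ell}\frac{(\mathbb Ef(Z))^2}{\mathbb Ef(\Gamma)^2}=\sum_{d=0}^\ell\mathbb E\langle u,u'\rangle^d\sum_{\substack{\alpha\in\mathbb Z_{\ge0}^p\\|\alpha|=d}}\ \prod_{i=1}^p\hat\mu_{\alpha_i}^2.$$
We have $0\le\mathbb E\langle u,u'\rangle^d\le(d/n)^{d/2}$. So for $d\ge1$, with $\zeta=e\sqrt{d/n}$, the $d$-th term is at most $e^{-d}\big(\sum_j\hat\mu_j^2\zeta^j\big)^p$.

The hypothesis implies $(\ell/n)^{2r-1}\le c\theta^2$, so $B\zeta/\theta\le1/2$ when $c$ is small. Therefore
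$$p\log\sum_j\hat\mu_j^2\zeta^j\le2p\theta^2\Big(\frac{B\zeta}\theta\Big)^{4r}\le2(eB)^{4r}\theta^{4-4r}c\,d\le\frac d2,$$
again for small $c$. When $r=1$, both restrictions on $c$ are independent of $\theta$. The supremum is thus at most $\sum_{d\ge0}e^{-d/2}<4$. ∎
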